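# Every group is determined by its monoid of product-one sequences: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geroldinger and Oh proved that a torsion group is determined up to isomorphism by its monoid of product-one sequences. We give a short proof that uses only the group axioms and the counting of terms in multisets. The proof does not need the torsion hypothesis, so it also settles the general case, which they left open.

## 1. Introduction

A *sequence* over a group $G$ is a finite multiset $S=[g_1,\dots,g_n]$ of elements of $G$. It is a *product-one sequence* if its terms can be ordered so that their product is $1$. The product-one sequences, including the empty one, form a commutative monoid $\mathcal B(G)$ under the sum of multisets. For a map $f\colon G\to H$ we write $f(S)=[f(g_1),\dots,f(g_n)]$. An *anti-isomorphism* of groups is a bijection $f$ with $f(xy)=f(y)f(x)$ for all $x,y$.

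**Theorem.** *Let $G$ and $H$ be arbitrary groups. Then $\mathcal B(G)\cong\mathcal B(H)$ if and only if $G\cong H$.*

*Moreover, if $|G|\ge 3$, the isomorphisms $\mathcal B(G)\to\mathcal B(H)$ are exactly the maps $S\mapsto f(S)$, where $f\colon G\to H$ is an isomorphism or an anti-isomorphism.*

### Previous results

For abelian groups the first statement is classical and follows from the theory of class groups of Krull monoids [2, Corollary 2.5.7]. Geroldinger and Oh [3, Theorem 1.1] proved it when one of the two groups is a torsion group. They left the general case open, and Oh and Yazdonov [6] still record it as open in July 2026.

The proof in [3] has two stages.

1. It shows that a monoid isomorphism is induced by a bijection $f\colon G\to H$. This stage treats abelian groups separately and passes to complete integral closures. It then uses structure theorems of Fadinger and Zhong [1] and the uniqueness theorem for divisor theories [2, Theorem 2.4.7].
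2. It shows that $f$ is an isomorphism or an anti-isomorphism. This takes eight assertions and several pages, including a simultaneous induction on six statements up to the order of an element.

Both stages use torsion. Most of the second stage could be replaced by a citation of Scott's theorem [7], which says that a map of groups with $f(xy)\in\{f(x)f(y),f(y)f(x)\}$ for all $x,y$ is a homomorphism or an anti-homomorphism. That combination is the shortest proof I can assemble from the literature. It still needs the whole first stage, as well as the proof of Scott's theorem.

### What is new

The main simplification is Proposition 2, which replaces the first stage by two applications of one inequality between multisets. The first application finds the bijection $f$. The second shows that multiplicities are preserved. No Krull monoids, quotient groups, closures or divisor theories occur, and abelian groups need no separate treatment.

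The second stage is Proposition 3. We prove it in full, in three short steps without induction. Thus the proof of the Theorem relies on no cited result. To my knowledge, the Theorem is also new in this generality.

### Credit for ideas

Lemma 1(a) comes from the proof of [1, Lemma 3.2], and variants of Lemma 1(b) also appear in [1]. The first half of Proposition 2 is a direct form of the description of the minimal prime ideals of $\mathcal B(G)$ in [1, Proposition 3.7]. The additional observation here is that the same lemma controls multiplicities.

Proposition 3 is a special case of Scott's theorem, and our argument is a compact version of his approach through triples $(a,b,c)$; see [7] and the discussion in [4]. Recovering a group from the unordered pairs $\{xy,yx\}$ is also the idea behind Mansfield's proof that the group determinant determines the group [5].

## 2. Monoid isomorphisms act term by term

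We write $S+T$ for the sum of two multisets and $g\in S$ if $g$ occurs in $S$. We write $S\le T$ if every element occurs in $S$ at most as often as in $T$.

In a group, $ugv=1$ is equivalent to $vu=g^{-1}$. Hence, for every sequence $U$,

$$
[g]+U\in\mathcal B(G)\iff \text{some ordering of $U$ has product } g^{-1}. \tag{1}
$$

**Lemma 1.** *Let $G$ be a group.*

(a) *Let $S=[g_1,\dots,g_n]\in\mathcal B(G)$, and let $T_1,\dots,T_n\in\mathcal B(G)$ satisfy $g_i\in T_i$. Then $T_1+\dots+T_n=S+R$ for some $R\in\mathcal B(G)$.*

(b) *Let $g,x\in G$, and suppose that $g\ne x$ or $|G|\ge3$. Then there is a sequence $U$ with $x\notin U$ and $[g]+U\in\mathcal B(G)$. In particular, if $g\neq x$, some product-one sequence contains $g$ but not $x$.*

*Proof.* (a) Number the terms so that $g_1\cdots g_n=1$, and write $T_i=[g_i]+U_i$. By (1), $U_i$ can be ordered to have product $g_i^{-1}$. So $R=U_n+\dots+U_1$ can be ordered to have product $g_n^{-1}\cdots g_1^{-1}=1$.

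(b) If $x\ne g^{-1}$, take $U=[g^{-1}]$. If $x=g^{-1}$, choose $y\notin\{1,x\}$ and take $U=[y,\,y^{-1}x]$. Such a $y$ exists if $|G|\ge3$, and if $g\ne x$ we may take $y=g$. ∎

**Proposition 2.** *Let $\Phi\colon\mathcal B(G)\to\mathcal B(H)$ be an isomorphism. There is a bijection $f\colon G\to H$ such that*

$$
g\in T\iff f(g)\in\Phi(T)\qquad\text{for all } g\in G,\ T\in\mathcal B(G). \tag{2}
$$

*If $|G|\ge3$, then $\Phi(S)=f(S)$ for all $S\in\mathcal B(G)$.*

*Proof.* Let $S=[g_1,\dots,g_n]\in\mathcal B(G)$. Applying $\Phi$ to the equation in Lemma 1(a) gives

$$
\Phi(S)\le\Phi(T_1)+\dots+\Phi(T_n)\qquad\text{whenever } g_i\in T_i\in\mathcal B(G)\text{ for all } i. \tag{3}
$$

*The bijection.* Fix $h\in H$, and take $S=[g_1,\dots,g_n]=\Phi^{-1}([h,h^{-1}])$. Some term $g$ of $S$ has the property

$$
g\in T\ \Longrightarrow\ h\in\Phi(T)\qquad\text{for all }T\in\mathcal B(G).
$$

Otherwise we could choose, for every $i$, a sequence $T_i\in\mathcal B(G)$ with $g_i\in T_i$ and $h\notin\Phi(T_i)$, contradicting (3).

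The same argument for $\Phi^{-1}$, starting from $g$, gives $k\in H$ such that

$$
k\in\Phi(T)\ \Longrightarrow\ g\in T\ \Longrightarrow\ h\in\Phi(T)\qquad\text{for all }T\in\mathcal B(G).
$$

So every member of $\mathcal B(H)$ that contains $k$ also contains $h$, and Lemma 1(b) forces $k=h$. Thus $g\in T\iff h\in\Phi(T)$ for all $T\in\mathcal B(G)$.

Call $g$ and $h$ *partners* when this equivalence holds. We have shown that every $h\in H$ has a partner, and by symmetry so does every $g\in G$. Two partners of the same element occur in exactly the same product-one sequences, so they are equal by Lemma 1(b). Sending each $g$ to its partner therefore defines a bijection $f$ satisfying (2).

*The multiplicities.* Suppose that $|G|\ge3$, so that also $|H|\ge 3$. Fix $S=[g_1,\dots,g_n]\in\mathcal B(G)$ and $x\in H$. By Lemma 1(b) and the surjectivity of $\Phi$, there are $T_i\in\mathcal B(G)$ with

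$$
\Phi(T_i)=[f(g_i)]+U_i,\qquad x\notin U_i .
$$

By (2) we have $g_i\in T_i$, so (3) gives

$$
\Phi(S)\le f(S)+U_1+\dots+U_n .
$$

Hence $x$ occurs in $\Phi(S)$ at most as often as in $f(S)$. Since $x$ was arbitrary, $\Phi(S)\le f(S)$.

The same argument for $\Phi^{-1}$ and $f^{-1}$, applied to the sequence $\Phi(S)$, gives $S\le f^{-1}(\Phi(S))$. This says that $f(S)\le\Phi(S)$, so $\Phi(S)=f(S)$. ∎

## 3. Unordered products determine the group

**Proposition 3.** *Let $G$ be a group, and let $\ast$ be a second group operation on the set $G$ such that*

$$
\{x\ast y,\ y\ast x\}=\{xy,\ yx\}\qquad\text{for all }x,y\in G. \tag{4}
$$

*Then $x\ast y=xy$ for all $x,y$, or $x\ast y=yx$ for all $x,y$.*

*Proof.* By (4), two elements commute for one operation if and only if they commute for the other, and then their products under the two operations agree. A noncommuting pair $\{x,y\}$ is of exactly one of two kinds:

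- *straight*, if $x\ast y=xy$ and $y\ast x=yx$;
- *reversed*, if $x\ast y=yx$ and $y\ast x=xy$.

We must show that the two kinds cannot both occur.

**Step 1.** *If $\{a,b\}$ is straight and $\{a,c\}$ is reversed, then $bac=cab$.*

Put $w=c\ast a\ast b$. Then $w=(ac)\ast b=c\ast(ab)$, so (4) gives

$$
w\in\{acb,\ bac\}\cap\{cab,\ abc\}.
$$

Since $acb\ne cab$ and $bac\ne abc$, either $bac=cab$, as claimed, or $w=acb=abc$.

In the second case $b$ and $c$ commute, so $cb=c\ast b$. By (4), $w=a(cb)$ then equals $a\ast c\ast b$ or $c\ast b\ast a$. Comparing with $w=c\ast a\ast b$ and cancelling, we find that $a$ commutes with $c$ or with $b$, a contradiction.

**Step 2.** *No element belongs to both a straight pair and a reversed pair.*

Suppose that $\{a,b\}$ is straight and $\{a,c\}$ is reversed, so that $bac=cab$. Since $a$ does not commute with $b$, the pair $\{a,ab\}$ is noncommuting.

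If $\{a,ab\}$ is reversed, Step 1 with $ab$ in place of $c$ gives $ba\cdot ab=ab\cdot ab$. Hence $ba=ab$, a contradiction.

If $\{a,ab\}$ is straight, Step 1 with $ab$ in place of $b$ gives the first equality in

$$
ca\cdot ab=ab\cdot ac=a(bac)=a(cab)=ac\cdot ab .
$$

Hence $ca=ac$, again a contradiction.

**Step 3.** *The two kinds cannot both occur.*

Suppose that $\{a,b\}$ is straight and $\{c,d\}$ is reversed. Some element $x$ commutes with neither $a$ nor $c$: take $x=b$ if $bc\ne cb$, take $x=d$ if $da\ne ad$, and otherwise take $x=bd$. By Step 2 applied to $a$ and to $c$, the pair $\{a,x\}$ is straight and the pair $\{c,x\}$ is reversed. This contradicts Step 2 applied to $x$. ∎

## 4. Proof of the Theorem

An isomorphism or anti-isomorphism $f\colon G\to H$ preserves product-one sequences, as does its inverse. (For an anti-isomorphism, reverse the order of the terms.) So $S\mapsto f(S)$ is an isomorphism $\mathcal B(G)\to\mathcal B(H)$.

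Conversely, let $\Phi\colon\mathcal B(G)\to\mathcal B(H)$ be an isomorphism, and let $f\colon G\to H$ be the bijection from Proposition 2. If $|G|\le2$, then $|G|=|H|$ already gives $G\cong H$. So assume that $|G|\ge3$. Then $\Phi(S)=f(S)$ for all $S\in\mathcal B(G)$.

Transport the operation of $H$ to the set $G$ by putting

$$
x\ast y=f^{-1}\big(f(x)f(y)\big).
$$

Since $f$ maps $\mathcal B(G)$ onto $\mathcal B(H)$, the two group operations on $G$ have the same product-one sequences. By (1), in any group,

$$
[x,y]\text{ is product-one}\iff y=x^{-1},
$$

$$
[x,y,z^{-1}]\text{ is product-one}\iff z\in\{xy,\ yx\}.
$$

The first equivalence shows that the two operations have the same inverses. The second then shows that they satisfy (4). By Proposition 3, $f$ is an isomorphism or an anti-isomorphism. In the latter case $g\mapsto f(g)^{-1}$ is an isomorphism. In both cases $G\cong H$. ∎

**Remark.** The second statement of the Theorem fails for a group $G=\{1,g\}$ of order two. Here $\mathcal B(G)$ is the free commutative monoid on $[1]$ and $[g,g]$. The automorphism that exchanges these generators does not act term by term.
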